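# Non-existence of universal abelian groups via disjoint supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that no reduced torsion free abelian group of cardinality $\lambda$ is universal when $\aleph_0<\lambda<2^{\aleph_0}$ or $\mu^+<\lambda=\mathrm{cf}(\lambda)<\mu^{\aleph_0}$. When $2^{\aleph_0}+\mu^+<\lambda=\mathrm{cf}(\lambda)<\mu^{\aleph_0}$, a single argument covers these groups, the reduced separable $p$-groups and the $\aleph_1$-free groups. It uses no partition theorem and no pcf theory, and it does not need $\lambda>\beth_\omega$.

## §0 Introduction

For a class $\mathfrak K$ of abelian groups, let $\mathfrak K_\lambda$ consist of its members of cardinality $\lambda$. A group in $\mathfrak K_\lambda$ is *universal* if it contains a copy of every group in $\mathfrak K_\lambda$. The copies need not be pure. We consider the classes $\mathfrak K^{\mathrm{rtf}}$ of reduced torsion free groups, $\mathfrak K^{\mathrm{rs}(p)}$ of reduced separable $p$-groups, and $\mathfrak K^{\aleph_1\text{-free}}$ of groups whose countable subgroups are free. Two ranges of cardinals concern us.

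**Case A:** $\aleph_0\le\lambda<2^{\aleph_0}$.

**Case B:** $2^{\aleph_0}+\mu^+<\lambda=\mathrm{cf}(\lambda)<\mu^{\aleph_0}$ for some $\mu$.

**0.1 Theorem.**

1) If $\aleph_0\le\lambda<2^{\aleph_0}$ or $\mu^+<\lambda=\mathrm{cf}(\lambda)<\mu^{\aleph_0}$, then $\mathfrak K^{\mathrm{rtf}}_\lambda$ has no universal member.

2) In Case B, $\mathfrak K^{\mathrm{rs}(p)}_\lambda$ has no universal member, for any prime $p$.

3) In Case B, no member of $\mathfrak K^{\mathrm{rtf}}_\lambda$ contains copies of all members of $\mathfrak K^{\aleph_1\text{-free}}_\lambda$.

Kojman and Shelah [KjSh:455] treated pure embeddings, using club guessing invariants of the kind introduced in [KjSh:409]. For arbitrary embeddings, Shelah first restricted the class of groups [Sh:456], then imposed a pcf hypothesis on $\lambda$ [Sh:552]. In [Sh:622] he proved part (1), and proved parts (2) and (3) for $\lambda>\beth_\omega$. The abstract of the 1998 version announces (2) throughout Case B, but its Conclusion 2.6 and the published abstract have the restriction involving $\beth_\omega$. We know of no earlier ZFC proof of (2) or (3) without it.

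The difficulty is that an embedding can raise heights, and so erase the invariant of an element. For (2) and (3), Shelah works instead with a large set of elements, positive for a suitable ideal. He needs the Erdős–Rado theorem and a partition theorem for trees [RuSh:117] to show that the ideal is proper. He then needs his revised GCH theorem [Sh:460] to bound the number of sets to be considered. Part (1) has a separate proof, through divisibility types.

Here we show that one element is enough, provided it is chosen after the embedding is given. Elements of the target group have countable supports. From any sequence of subgroups of cardinality $>2^{\aleph_0}$ we can therefore pick nonzero elements with disjoint supports. Their sum involves no cancellation, so it determines each summand up to $2^{\aleph_0}$ possibilities. This observation (2.3) replaces the ideals, the partition theorems and the revised GCH.

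The other ingredients are known. Club guessing is due to Shelah [Sh:g], and the final diagonalization follows [KjSh:455]. The idea of putting a whole product of elements into the test group comes from [Sh:552, §5] and [Sh:622, §2]. The selection in 2.3 is a version of the classical gliding hump argument.

§1 settles Case A, §2 proves the observation on supports, and §3 settles Case B. We include a proof of the club guessing we need, and quote only two textbook theorems:

* (Prüfer–Baer) A group of bounded exponent is a direct sum of finite cyclic groups [Fu, 17.2].
* (Baer–Specker) Every countable subgroup of a product of copies of $\mathbb Z$ is free [Fu, 19.2].

As for other cardinals, $\mathfrak K^{\mathrm{rtf}}_\lambda$ and $\mathfrak K^{\mathrm{rs}(p)}_\lambda$ do have universal members when $\lambda=\lambda^{\aleph_0}$; see [KjSh:455] and [Sh:820]. For singular $\lambda$ and for $\lambda=\mu^+$ we obtain only conditional results (3.6).

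**Notation.** Groups are abelian, $p$ is a prime, and $\lambda,\mu$ are infinite cardinals. We write $\mathfrak c=2^{\aleph_0}$ and $\theta=\mathfrak c^+$. Since countable subsets of $\theta$ are bounded, $\theta^{\aleph_0}=\theta$. The direct sum and the product of $\kappa$ copies of $B$ are $B^{(\kappa)}$ and $B^\kappa$. The image of $X$ under $f$ is $f[X]$.

## §1 Non-existence of universals below the continuum

Throughout the paper we need only one property of the would-be universal group.

**1.1 Definition.** A group $G$ is *Hausdorff* if $\bigcap_{n<\omega}n!\,G=0$.

Hausdorff groups are reduced, and their subgroups are Hausdorff. In a torsion free group the intersection above is divisible, so $\mathfrak K^{\mathrm{rtf}}$ is the class of Hausdorff torsion free groups. Likewise $\mathfrak K^{\mathrm{rs}(p)}$, the class of $p$-groups without nonzero elements of infinite height, is the class of Hausdorff $p$-groups.

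Let $J_p$ be the group of $p$-adic integers. For $\xi\in J_p$ put
$$H_\xi=J_p\cap(\mathbb Q+\mathbb Q\xi),$$
computed in the $p$-adic field. These classical groups are countable, reduced and torsion free. A count using a different family of countable groups is indicated in [Sh:622, 3.15].

**1.2 Claim.** If $G$ is an infinite Hausdorff group, then $H_\xi$ embeds into $G$ for at most $|G|$ values of $\xi$.

*Proof.* It suffices to show that, for an embedding $h:H_\xi\to G$, the pair $(h(1),h(\xi))$ determines $\xi$. Suppose that $h':H_\zeta\to G$ is another embedding, with $h(1)=h'(1)=a$, $h(\xi)=h'(\zeta)$ and $\xi\ne\zeta$. Let $p^k$ be the exact power of $p$ dividing $\xi-\zeta$.

Given $n>k$, choose integers $s,t$ congruent to $\xi,\zeta$ respectively modulo $p^nJ_p$. Then $\xi-s\in p^nH_\xi$ and $\zeta-t\in p^nH_\zeta$, so
$$(s-t)a=h'(\zeta-t)-h(\xi-s)\in p^nG.$$
Since $\gcd(s-t,p^n)=p^k$, we get $p^ka\in p^nG$. Also $a\in mG$ for every $m$ prime to $p$, because $1/m\in H_\xi$. So $h(p^k)=p^ka$ is divisible by every positive integer, and hence is $0$. This contradicts the injectivity of $h$. $\square_{1.2}$

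**1.3 Conclusion.** In Case A, every Hausdorff group $G$ of cardinality $\lambda$ fails to contain a copy of some countable member of $\mathfrak K^{\mathrm{rtf}}$. In particular $\mathfrak K^{\mathrm{rtf}}_\lambda$ has no universal member.

*Proof.* As $|J_p|=\mathfrak c>\lambda$, some $H_\xi$ does not embed into $G$. Then neither does $H_\xi\oplus\mathbb Z^{(\lambda)}\in\mathfrak K^{\mathrm{rtf}}_\lambda$. $\square_{1.3}$

## §2 Capturing a sequence by one element

In this section $G$ is a Hausdorff group.

**2.1 Definition.** For each $n<\omega$ fix a decomposition
$$G/n!\,G=\bigoplus_{i\in I_n}Z_i$$
into finite cyclic groups, with the index sets $I_n$ pairwise disjoint. For $g\in G$ and $i\in I_n$, let $g_i\in Z_i$ be the $i$-th coordinate of $g+n!\,G$. Put
$$\operatorname{supp}(g)=\{i:g_i\ne0\},\qquad D(g)=\{y\in G:\operatorname{supp}(y)\subseteq\operatorname{supp}(g)\}.$$

**2.2 Fact.** For every $g\in G$, the set $\operatorname{supp}(g)$ is countable and $|D(g)|\le\mathfrak c$.

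*Proof.* The support meets each $I_n$ in a finite set. As $G$ is Hausdorff, an element is determined by its coordinates. So $D(g)$ injects into a countable product of finite groups. $\square_{2.2}$

**2.3 Claim.** Let $W_n$, for $n<\omega$, be groups of cardinality $>\mathfrak c$. Let $h:\prod_nW_n\to G$ be a homomorphism such that
$$h\Big[\prod_{n\ge k}W_n\Big]\subseteq k!\,G\qquad\text{for all }k<\omega.$$
Then there are $g$ in the range of $h$ and nonzero $w_n\in W_n$ such that $h(w_n)\in D(g)$ for all $n$.

*Proof.* We choose nonzero $w_n\in W_n$ by induction, keeping the supports of the $h(w_n)$ pairwise disjoint. At stage $n$ the set $S=\bigcup_{m<n}\operatorname{supp}(h(w_m))$ is countable. The homomorphism
$$W_n\to\prod_{i\in S}Z_i,\qquad w\mapsto\langle h(w)_i:i\in S\rangle,$$
has range of cardinality at most $\mathfrak c<|W_n|$. Let $w_n$ be a nonzero element of its kernel.

Put $g=h(\langle w_n:n<\omega\rangle)$. Suppose $i\in\operatorname{supp}(h(w_m))$, say $i\in I_\ell$, and take $k>m,\ell$. By hypothesis,
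$$g-\sum_{n<k}h(w_n)\in k!\,G\subseteq\ell!\,G.$$
Since the supports are disjoint, it follows that
$$g_i=\sum_{n<k}h(w_n)_i=h(w_m)_i\ne0.$$
Thus $h(w_m)\in D(g)$. $\square_{2.3}$

## §3 Non-existence of universals above the continuum

We first recall Shelah's club guessing, with the standard proof (see [Sh:g, Ch. III] and [KjSh:409]). We then define the test groups and diagonalize.

**3.1 Fact.** If $\mu^+<\lambda=\mathrm{cf}(\lambda)$, there is a family $\mathcal C$ of at most $\lambda$ subsets of $\lambda$, each of order type $\mu$, such that every club of $\lambda$ includes a member of $\mathcal C$.

*Proof.* For each $\delta<\lambda$ of cofinality $\mu^+$, fix a club $c_\delta$ of $\delta$ of order type $\mu^+$. For a club $E$ of $\lambda$, let $\mathcal C_E$ consist of the initial segments of order type $\mu$ of the sets $c_\delta\cap E$, whenever these segments exist.

Suppose that no $\mathcal C_E$ is as required. Then we can choose a decreasing sequence of clubs $\langle E_j:j<\mu^+\rangle$ such that $E_{j+1}$ includes no member of $\mathcal C_{E_j}$. Their intersection $E$ is a club. Let $\delta<\lambda$ be a limit point of $E$ of cofinality $\mu^+$. Then $c_\delta\cap E$ is a club of $\delta$, so for some $\gamma<\delta$ the set $c_\delta\cap E\cap\gamma$ has order type at least $\mu$.

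The sets $c_\delta\cap E_j\cap\gamma$ decrease with $j$ and have cardinality at most $\mu$. So for some $j<\mu^+$,
$$c_\delta\cap E_j\cap\gamma=c_\delta\cap E_{j+1}\cap\gamma.$$
The first $\mu$ elements of $c_\delta\cap E_j$ lie below $\gamma$, and hence in $E_{j+1}$. This is a contradiction. $\square_{3.1}$

From now on $\lambda,\mu$ are as in Case B. Since $\mu^{\aleph_0}>\mathfrak c$, we have $\mu>\mathfrak c$, so $\theta\le\mu<\lambda$.

**3.2 Definition.** We define two versions of a group $P$ at once.

* In the *torsion free version*, $B=\mathbb Z^{(\theta)}$ and $P=B^\lambda$.
* In the *$p$-version*, $B=\bigoplus_{m\ge1}(\mathbb Z/p^m\mathbb Z)^{(\theta)}$ and $P$ is the torsion subgroup of $B^\lambda$.

For $\alpha<\lambda$, let $B_\alpha\subseteq P$ be the $\alpha$-th copy of $B$. Let $\mathcal A$ be a family of at most $\lambda$ countably infinite subsets of $\lambda$. Define $H_{\mathcal A}$ to be the group of those $x\in P$ which vanish outside the union of a finite set and finitely many members of $\mathcal A$.

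**3.3 Claim.**

1) $H_{\mathcal A}$ has cardinality $\lambda$. It is reduced and $\aleph_1$-free in the torsion free version, and belongs to $\mathfrak K^{\mathrm{rs}(p)}$ in the $p$-version.

2) Let $h$ embed $H_{\mathcal A}$ into a Hausdorff group $G$, and let $A\in\mathcal A$. Then for some $g\in h[H_{\mathcal A}]$, the set $D(g)$ meets $h[B_\alpha\setminus\{0\}]$ for every $\alpha\in A$.

*Proof.* 1) There are $\lambda$ unions as in 3.2. Each is countable, so it contributes at most $\theta^{\aleph_0}=\theta$ elements. Since $H_{\mathcal A}$ includes every $B_\alpha$, its cardinality is $\lambda$.

The group $H_{\mathcal A}$ is a subgroup of a product of cyclic groups, so it is Hausdorff. In the $p$-version it is a $p$-group. In the torsion free version it is $\aleph_1$-free by the Baer–Specker theorem.

2) List $A=\{\alpha_n:n<\omega\}$ without repetitions. Put
$$W_n=\begin{cases}n!\,B_{\alpha_n}&\text{in the torsion free version,}\\ \{b\in n!\,B_{\alpha_n}:pb=0\}&\text{in the $p$-version.}\end{cases}$$
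Then $|W_n|=\theta>\mathfrak c$, and $\prod_nW_n$ is naturally a subgroup of $H_{\mathcal A}$.

Let $x\in\prod_{n\ge k}W_n$. Dividing coordinatewise, we find $y\in B^\lambda$ which vanishes outside $A$ and satisfies $k!\,y=x$. In the $p$-version $p\,k!\,y=0$, so in both versions $y\in H_{\mathcal A}$. Hence $h(x)\in k!\,G$, and 2.3 applies. $\square_{3.3}$

**3.4 Claim.** Let $G$ be a Hausdorff group of cardinality at most $\lambda$. In either version, some $H_{\mathcal A}$ does not embed into $G$.

*Proof.* Fix $\mathcal C$ as in 3.1 and an injection $r:G\to\lambda$. For $C\in\mathcal C$ and $y\in G$ put
$$\pi_C(y)=\sup\{\alpha\in C:\alpha\le r(y)\}.$$
By 2.2, the sets $\pi_C[D(g)]$, for $g\in G$, have altogether at most $\lambda\cdot\mathfrak c^{\aleph_0}=\lambda$ countable subsets. But $C$ has $\mu^{\aleph_0}>\lambda$ countably infinite subsets. So we can choose a countably infinite $A_C\subseteq C$ such that
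$$A_C\not\subseteq\pi_C[D(g)]\quad\text{for every }g\in G.\tag{$*$}$$
Let $\mathcal A=\{A_C:C\in\mathcal C\}$, and suppose that $h$ embeds $H_{\mathcal A}$ into $G$.

The sets $X_\alpha=\{r(h(b)):0\ne b\in B_\alpha\}$ are pairwise disjoint. They are bounded in $\lambda$, since $\theta<\lambda=\mathrm{cf}(\lambda)$. Let $E$ be the club of ordinals $\delta<\lambda$ closed under $\alpha\mapsto\sup X_\alpha$ and under the partial function sending each member of $X_\alpha$ to $\alpha$. For $\delta\in E$ we have
$$\alpha<\delta\ \Rightarrow\ X_\alpha\subseteq\delta,\qquad\qquad \alpha\ge\delta\ \Rightarrow\ X_\alpha\cap\delta=\emptyset.$$

Choose $C\in\mathcal C$ with $C\subseteq E$. If $\alpha\in C$ and $\alpha'$ is the next element of $C$, then $X_\alpha\subseteq[\alpha,\alpha')$. Therefore
$$\pi_C(h(b))=\alpha\quad\text{whenever }\alpha\in C\text{ and }0\ne b\in B_\alpha.$$
Now 3.3(2), applied to $A_C$, gives $g\in G$ with $A_C\subseteq\pi_C[D(g)]$. This contradicts $(*)$. $\square_{3.4}$

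**3.5 Conclusion.** Theorem 0.1 holds.

*Proof.* Parts (2) and (3) follow from 3.3(1) and 3.4. Part (1) follows from 1.3 if $\lambda<\mathfrak c$, and from the torsion free version of 3.3(1) and 3.4 if $\lambda>\mathfrak c$. The value $\lambda=\mathfrak c$ does not occur, since $\mu<\mathfrak c$ implies $\mu^{\aleph_0}=\mathfrak c$. $\square_{3.5}$

**3.6 Concluding Remarks.**

1) Given fewer than $\mu^{\aleph_0}$ Hausdorff groups of cardinality at most $\lambda$, one $H_{\mathcal A}$ embeds into none of them. The count in 3.4 lets us choose $A_C$ to satisfy $(*)$ for all of them at once.

2) The inequality $\mu^+<\lambda$, as opposed to $\mu<\lambda$, was used only in 3.1. So 3.4 also holds when $\mathfrak c<\lambda=\mu^+<\mu^{\aleph_0}$, provided that a family as in 3.1 exists.

3) Claim 3.4 extends to a Hausdorff group $G$ of larger, possibly singular, cardinality if $\mathrm{cov}(|G|,\lambda^+,\lambda^+,\lambda)<\mu^{\aleph_0}$; compare [Sh:622, 3.12]. This hypothesis provides a family $\mathcal N$ of fewer than $\mu^{\aleph_0}$ subsets of $G$, each of cardinality at most $\lambda$, such that every subset of $G$ of cardinality $\lambda$ is covered by fewer than $\lambda$ members of $\mathcal N$.

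[Why does 3.4 extend? For $N\in\mathcal N$, fix an injection $r_N$ of $\bigcup_{g\in N}D(g)$ into $\lambda$, and use it to define $\pi_{C,N}$ as before. Choose $A_C$ included in no $\pi_{C,N}[D(g)]$ with $g\in N\in\mathcal N$. Given an embedding $h$, define a club $E_N$ as in 3.4, using only those $b$ with $h(b)\in\operatorname{dom}(r_N)$. Cover $h[H_{\mathcal A}]$ by fewer than $\lambda$ of the sets $N$, and take $C\in\mathcal C$ inside the intersection of their clubs. The element $g$ given by 3.3(2) lies in one of these $N$. Then $A_C\subseteq\pi_{C,N}[D(g)]$, a contradiction.]
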